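# The sharp restriction theorem on the free two-step nilpotent group on three generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs $(p,q)$ for which the spectral measure of the sub-Laplacian on $N_{3,2}$ maps $L^p$ to $L^q$. The Stein–Tomas exponent is $10/7$, which exceeds the exponent $4/3$ of the centre. In the mixed norms $L^p_xL^s_z$ we find the exact range for $p\le 10/7$, and the range up to its endpoint for $p\le 34/19$. For every $p\le2$ we extend the estimate of Casarino and Ciatti from $s\le 6/5$ to $s<14/11$.

## 1. Results

Let $G=N_{3,2}$ be $\mathbb R^3\times\mathbb R^3$ with the product $(x,z)(y,w)=(x+y,z+w+\frac12x\times y)$. Put
$$X_j=\partial_{x_j}+\tfrac12(x\times e_j)\cdot\nabla_z,\qquad L=-X_1^2-X_2^2-X_3^2 .$$
Write $F(L)=\int_0^\infty F(\lambda)\mathcal P_\lambda\,d\lambda$ and $\mathcal P=\mathcal P_1$. As in [CC], the norm of $L^p_xL^s_z$ is
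$$\|f\|_{p,s}=\Big(\int\Big(\int|f(x,z)|^s\,dz\Big)^{p/s}dx\Big)^{1/p}.$$
By dilation, the norm of $\mathcal P_\lambda:L^p_xL^s_z\to L^q_xL^r_z$ is that of $\mathcal P$ times
$$\lambda^{\frac32(\frac1p-\frac1q)+3(\frac1s-\frac1r)-1}.\tag{1}$$

### Previous results

The subject starts with Müller's theorem on the Heisenberg group [M]. The best results I know for $N_{3,2}$ are the following.

* Casarino and Ciatti [CC] state that $\mathcal P:L^p_xL^s_z\to L^2_xL^{s'}_z$ for $1\le p\le2$ and $1\le s\le6/5$, and that this fails for $s>6/5$. Their computation runs formally up to $s=4/3$. However, it treats only product functions $\alpha(z)\beta(x)$, and it drops a supremum over the sphere before applying Plancherel's theorem. We use only their spectral decomposition.
* Niedorf [N] proves restriction *type* estimates on all two-step groups. On $N_{3,2}$ they bound dyadic truncations of $F(L)$ from $L^p$ to $L^2$ for $p\le4/3$, in terms of a norm of $F$ stronger than $\|F\|_2$. As he explains, they do not give bounds for $\mathcal P$. He records such bounds as unknown beyond groups of Heisenberg type.

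Both approaches apply the Stein–Tomas theorem on the centre, so neither passes $4/3$.

### New results

**Theorem 1.** *Let $1\le p,q\le\infty$. Then $\mathcal P:L^p(G)\to L^q(G)$ is bounded if and only if*
$$\frac1p-\frac1q\ge\frac25,\qquad p<\frac{12}7,\qquad q>\frac{12}5 .$$
*In particular, $\mathcal P:L^p\to L^{p'}$ is bounded if and only if $p\le10/7$.*

For $1\le p,s\le2$, call $(p,s)$ *admissible* if $\mathcal P:L^p_xL^s_z\to L^{p'}_xL^{s'}_z$ is bounded.

**Theorem 2.** *Let $1\le p,s\le2$.*

1. *If $(p,s)$ is admissible, then $\frac1p+\frac4s\ge\frac72$.*
2. *For $p\le10/7$, this condition is also sufficient.*
3. *If $\frac1p+\frac4s>\frac72$ and $\frac{12}p+\frac{14}s>17$, then $(p,s)$ is admissible. For $p\le34/19$ the second inequality follows from the first.*

The form $\langle\mathcal Pf,g\rangle$ is positive semidefinite, so Cauchy–Schwarz gives the following.

**Corollary 3.** *If $(p,s)$ and $(q,r)$ are admissible, then $\mathcal P:L^p_xL^s_z\to L^{q'}_xL^{r'}_z$ is bounded. In particular,*
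$$\|\mathcal Pf\|_{2,s'}\le C\|f\|_{p,s}\qquad(1\le p\le2,\ \ 1\le s<14/11).$$

This contains the estimate stated in [CC] and disproves the claim that $6/5$ is sharp.

Theorem 2 is not a complete classification. It leaves open the critical line for $p>10/7$, and the triangle in the $(\frac1p,\frac1s)$-plane with vertices $(\frac12,\frac34)$, $(\frac12,\frac{11}{14})$, $(\frac{19}{34},\frac{25}{34})$.

The gain over $4/3$ comes from oscillation in the frequency dual to the radical. Its role in Schrödinger dispersion was identified in [BFG]. Theorem 2(3) also uses decoupling [BD] and Wolff's Kakeya estimate [W].

## 2. Preliminaries

We write $x=(x',x_3)$ with $x'\in\mathbb R^2$. Convolution is
$$f*K(x,z)=\iint f(y,w)\,K(x-y,\ z-w+\tfrac12x\times y)\,dy\,dw .$$
Young's inequality holds in mixed norms: apply it first in $z$, then in $x$. Left translations and the diagonal action of $SO(3)$ preserve all mixed norms.

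For $\mu\in\mathbb R^3\setminus\{0\}$ and $k\ge0$ we always write
$$\mu=\rho\omega\quad(\rho>0,\ \omega\in S^2),\qquad m=2k+1,\qquad\sigma=m\rho .$$
The Fourier transform in $z$ turns $L$ into the sum of $-(\omega\cdot\nabla_x)^2$ and a twisted Laplacian on $\omega^\perp$ with eigenvalues $m\rho$. We recall the resulting calculus [CC, MM, T].

Let $\ell_k(r)=L_k(r^2/2)e^{-r^2/4}$, where $L_k$ is the Laguerre polynomial. The functions
$$\Phi_{k,\mu,\xi}(x,z)=e^{i\mu\cdot z+i\xi\omega\cdot x}\,\ell_k(\sqrt\rho\,|x\times\omega|),\qquad\xi\in\mathbb R,$$
are positive definite on $G$ and bounded by $1$. The operator with *symbol* $F(k,\mu,\xi)$ is convolution with
$$(2\pi)^{-5}\sum_k\iint F(k,\mu,\xi)\,\Phi_{k,\mu,\xi}\;\rho\,d\mu\,d\xi.\tag{2}$$
Symbols multiply under composition, the $L^2$ operator norm is at most $\sup|F|$, and $L$ has symbol $\sigma+\xi^2$. Hence $\mathcal P_\lambda$ has the bounded kernel
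$$(2\pi)^{-5}\sum_km^{-4}\int_{\xi^2<\lambda}\int_{S^2}\sigma^3\,\Phi_{k,\sigma\omega/m,\xi}\,d\omega\,d\xi,\qquad\sigma=\lambda-\xi^2.\tag{3}$$

**Monotonicity.** The heat kernel is a Schwartz function and $\mathcal P=e^2e^{-L}\mathcal Pe^{-L}$. So any bound for $\mathcal P$ persists when input exponents are lowered or output exponents are raised.

**Laguerre bounds.** We have $\ell_k(r)=\int e^{iru}h_k(u)^2du$, where $h_k$ is the normalized Hermite function. Since $\|u^j\partial^lh_k\|_2\lesssim m^{(j+l)/2}$, integration by parts gives
$$|r^j\ell_k^{(l)}(r)|\le C_{j,l}\,m^{(j+l)/2}.\tag{4}$$

Throughout, $\phi\in C_c^\infty(-2,2)$ is even, with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$.

## 3. Kernel estimates

For a Schwartz function $F(\sigma,\xi)$ and an amplitude $A(\sigma,Y)$, put
$$\widetilde F(Z,X)=\iint F(\sigma,\xi)e^{i(\sigma-1)Z+i\xi X}d\sigma\,d\xi,$$
$$J_{F,A}(x,z)=\int_{S^2}\iint F(\sigma,\xi)A(\sigma,|x\times\omega|)\,e^{i\omega\cdot(\sigma z+\xi x)}d\sigma\,d\xi\,d\omega .$$

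**Lemma 4.** *Let $m\ge1$. Suppose $A$ vanishes unless $0<\sigma\le2$, is smooth for $\sigma>0$, and satisfies*
$$|\partial_\sigma^j\partial_Y^lA|\lesssim m^j\sigma^{2-j}(1+\sigma Y^2/m^2)^{-3}\qquad(j\le2,\ l\le1).$$

*(a) For all $(x,z)$, we have $|J_{F,A}(x,z)|\lesssim m^{5/2}(1+|x|)^{-2}\|\widetilde F\|_\infty$.*

*(b) Suppose that, in the strip $|X|\le X_0$, the function $\widetilde F$ is supported in $t/4\le|Z|\le2t$ and*
$$|\widetilde F|+t|\partial_Z\widetilde F|+X_0|\partial_X\widetilde F|\le B.$$
*Then $|J_{F,A}(x,z)|\lesssim m^{3/2}B/t$ for $|x|\le X_0$.*

*Proof.* Write $A(\sigma,Y)=\int\widehat A(\nu,Y)e^{i\nu\sigma}d\nu$. Then
$$J_{F,A}=\int_{\mathbb R}\int_{S^2}\widehat A(\nu,|x\times\omega|)\,e^{i(\omega\cdot z+\nu)}\,\widetilde F(\omega\cdot z+\nu,\omega\cdot x)\,d\omega\,d\nu.\tag{5}$$
Put $y=1+Y/m$. For $j=0,1,2$, the $L^2(d\sigma)$ norms of $\partial_\sigma^j\partial_Y^lA$ are $O(y^{-5})$, $O(my^{-3})$ and $O(m^2)$ respectively. The inequality $\|\widehat h\|_1\lesssim\|h\|_2^{1/2}\|h'\|_2^{1/2}$ gives
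$$\int|\partial_Y^l\widehat A|\,d\nu\lesssim m^{1/2}y^{-4}\quad(l=0,1),\qquad\int|\nu\widehat A|\,d\nu\lesssim m^{3/2}.\tag{6}$$
Part (a) follows, because $\int_{S^2}(1+|x\times\omega|/m)^{-4}d\omega\lesssim\min(1,m^2|x|^{-2})$.

For (b), first let $|z|\le t/8$. Then only $|\nu|\ge t/8$ contributes to (5), and the second bound in (6) suffices.

Now let $|z|>t/8$. Use polar coordinates about $z$, so that $d\omega=du\,d\varphi$ with $u=\omega\cdot z/|z|$. Along a meridian, each of $\omega\cdot z$, $\omega\cdot x$ and $|x\times\omega|$ has $O(1)$ intervals of monotonicity. So the supremum and total variation of $\widehat A\,\widetilde F$ along it are
$$\lesssim B\int_0^\infty|\partial_Y\widehat A(\nu,Y)|\,dY.$$
One integration by parts in $u$ gains $|z|^{-1}$. Integrating in $\nu$ and using (6) proves (b). ∎

Let $T[F]$ be the operator with symbol $\phi(\sigma)F(\sigma,\xi)$. Its kernel is
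$$(2\pi)^{-5}\sum_km^{-4}J_{F,A_k}(x,z/m),\qquad A_k=\phi(\sigma)\,\sigma_+^3\,\ell_k(\sqrt{\sigma/m}\;Y).$$
By (4), the $A_k$ satisfy the hypothesis of Lemma 4 uniformly. Since $\sum m^{-3/2}<\infty$, *the kernel of $T[F]$ obeys (a) and (b) with the powers of $m$ deleted.*

### The decomposition

Let $t\in\{1,4,16,\dots\}$, and let $\delta$ be a power of $2$ with $t^{-1/2}\le\delta\le1$. Put
$$R=\delta t,\qquad N=\delta^2t,\qquad\text{so that}\quad1\le N\le R\le t,\quad R^2=Nt.$$
Let $\psi_1=\phi$, and $\psi_t(Z)=\phi(Z/t)-\phi(4Z/t)$ for $t\ge4$. Define $\Psi_t$ by $\psi_t(Z)=\int\Psi_t(u)e^{iuZ}du$. Then $|\Psi_t(u)|\lesssim_j t(1+t|u|)^{-j}$ for all $j$.

Let $\chi_{t,\delta}(\xi)=\phi(\xi/\delta)$ if $N=1$, and $\chi_{t,\delta}(\xi)=\phi(\xi/\delta)-\phi(2\xi/\delta)$ otherwise. Set
$$F_{t,\delta}=\Psi_t(\sigma+\xi^2-1)\,\chi_{t,\delta}(\xi),\qquad T_{t,\delta}=T[F_{t,\delta}].$$
We have $\sum_\delta\chi_{t,\delta}=\phi$, and the partial sums of $\sum_t\Psi_t$ form an approximate identity. By (3), $\mathcal P=\sum_t\sum_\delta T_{t,\delta}$, with bounded pointwise convergence of kernels.

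A direct computation gives
$$\widetilde F_{t,\delta}(Z,X)=\psi_t(Z)\int\chi_{t,\delta}(\xi)\,e^{i\xi X-iZ\xi^2}d\xi.$$
It satisfies
$$\|\widetilde F_{t,\delta}\|_\infty\lesssim t^{-1/2},\qquad|\widetilde F_{t,\delta}|+t|\partial_Z\widetilde F_{t,\delta}|+R|\partial_X\widetilde F_{t,\delta}|\lesssim\delta N^{-3}\quad(|X|\le R/8).\tag{7}$$
Both bounds are trivial if $N=1$. If $N>1$, the first is van der Corput's lemma. For the second, substitute $\xi=\delta u$. On the support, the phase has first derivative $\gtrsim N$ in modulus and second derivative $O(N)$, so we may integrate by parts repeatedly.

Apply Lemma 4(a) if $|x|\ge R/8$ or $t=1$, and Lemma 4(b) otherwise. We obtain
$$\|T_{t,\delta}\|_{1\to\infty}\lesssim t^{-1/2}R^{-2}=t^{-3/2}N^{-1},\qquad\|T_{t,\delta}\|_{2\to2}\lesssim t.\tag{8}$$

## 4. Sufficiency in Theorem 1

**Lemma 5.** *If $a=\frac2p-1\in(\frac25,\frac35)$, then $\|T_{t,\delta}\|_{p\to2}\lesssim t^{1-5a/4}N^{5a/4-1/2}$.*

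*Proof.* For dyadic $\delta\le1$, let $\mathcal P^\delta$ be $\mathcal P$ with the factor $\phi(\xi/\delta)$ inserted in (3). We first show that
$$\|\mathcal P^\delta\|_{p\to p'}\lesssim\delta^{5a-2}.\tag{9}$$
With $\tau=\delta^{-2}$, write
$$\mathcal P^\delta=\delta\,T[F_0]+\sum_{t>\tau}\sum_{\delta'\le\delta}T_{t,\delta'},\qquad F_0=\delta^{-1}\phi(\xi/\delta)\sum_{t\le\tau}\Psi_t(\sigma+\xi^2-1).$$
By (8) and interpolation, the double sum has norm $\lesssim\sum_{t>\tau}t^{1-5a/2}\lesssim\delta^{5a-2}$.

Next, $\widetilde F_0(Z,X)=h(Z/\tau,X/\sqrt\tau)$, where
$$h(Z,X)=\phi(Z)\int\phi(u)e^{iuX-iZu^2}du$$
is a fixed Schwartz function. Put $\Theta_t=\phi(Z/t)\phi(X/\sqrt t)$, and split $\widetilde F_0$ by the partition
$$1=\Theta_1+\sum_{4\le t\le\tau}(\Theta_t-\Theta_{t/4})+(1-\Theta_\tau).$$
Give the first piece the index $t=1$ and the last the index $t=\tau$.

A piece of index $t$ has $L^1$ norm $O(t^{3/2})$, so its operator has $L^2$ norm $O(t^{3/2})$. Its kernel is $O(t^{-1})$. This follows from Lemma 4(a) for the first piece or for $|x|\ge\sqrt t/2$, and otherwise from Lemma 4(b) with $X_0=\sqrt t/2$ and $B\lesssim1$. Therefore
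$$\delta\|T[F_0]\|_{p\to p'}\lesssim\delta\sum_{t\le\tau}t^{3/2-5a/2}\lesssim\delta^{5a-2}.$$
This proves (9).

By positivity, the part of $\langle\mathcal Pf,f\rangle$ with $|\xi|\le\delta$ is $\lesssim\delta^{5a-2}\|f\|_p^2$ for every $\delta>0$. By dilation, the corresponding part of $\langle\mathcal P_\lambda f,f\rangle$ is at most a constant times
$$\lambda^{9a/2-1}(\delta/\sqrt\lambda)^{5a-2}\|f\|_p^2=\lambda^{2a}\delta^{5a-2}\|f\|_p^2.$$
The symbol of $T_{t,\delta}$ is supported where $|\xi|\le2\delta$ and $\sigma+\xi^2\le6$. Hence
$$\|T_{t,\delta}f\|_2^2\lesssim\delta^{5a-2}\|f\|_p^2\int_0^6|\Psi_t(\lambda-1)|^2d\lambda\lesssim t\,\delta^{5a-2}\|f\|_p^2 .$$
Substituting $\delta^2=N/t$ finishes the proof. ∎

We now follow the Euclidean scheme of interpolating $L^p\to L^2$ and $L^1\to L^\infty$ bounds (cf. [S]), and sum by Bourgain's argument [B].

Interpolate Lemma 5, with weight $2/q$, against the first bound in (8). The resulting exponents satisfy $d:=\frac1p-\frac1q=1-\frac{2-a}q$, and
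$$\|T_{t,\delta}\|_{p\to q}\lesssim t^{1-\frac52d}\,N^{\frac52d-\frac72+\frac6q}.$$
Fix $q\in(\frac{12}5,\frac83)$. At $d=\frac25$ we have $a=2-\frac{3q}5\in(\frac25,\frac35)$, and the exponent of $N$ is $\frac6q-\frac52<0$. Both properties persist for $d=\frac25\pm\epsilon$ with $\epsilon$ small, so we can sum in $\delta$.

Thus, for $\frac1p=\frac1q+\frac25$ and any set $E$ of finite measure,
$$\|\mathcal P1_E\|_q\lesssim\sum_t\min_\pm\ t^{\mp5\epsilon/2}|E|^{1/p\pm\epsilon}\lesssim|E|^{1/p}.$$
So $\mathcal P$ is of restricted weak type $(p,q)$, and by symmetry of restricted weak type $(q',p')$. The Marcinkiewicz–Stein–Weiss theorem gives strong type on the open segment between these points.

As $q\downarrow\frac{12}5$, these segments exhaust $\{d=\frac25,\ p<\frac{12}7,\ q>\frac{12}5\}$. Monotonicity gives the rest of the range. ∎

## 5. Necessary conditions

**A Knapp example.** For small $\delta$, let $f$ be the kernel (2) of the symbol
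$$1_{k=0}\ \phi\big((\mu_3-1)/\delta^2\big)\,\phi(|\mu'|/\delta)\,\phi(\xi/\delta).$$
Substitute $\mu=(\delta v',1+\delta^2v_3)$, $\xi=\delta u$ and $X=\delta x_3$. Then $\delta\,\omega\cdot x$ and $x\times\omega$ are linear in $(x',X)$, with coefficients smooth in $(v,\delta)$ up to $\delta=0$. At $\delta=0$ we have $\delta\,\omega\cdot x=X$ and $|x\times\omega|=|x'-Xv'|$.

It follows that $\delta^{-5}e^{-iz_3}f$, as a function of $(x',\delta x_3,\delta z',\delta^2z_3)$, converges in the Schwartz space as $\delta\to0$. The limit is positive at the origin. So $\|f\|_{p,s}\approx\delta^{5-1/p-4/s}$ for all exponents.

On the other hand, $f=\int_{|\lambda-1|\le C\delta^2}\mathcal P_\lambda f\,d\lambda$. If $\mathcal P:L^p_xL^s_z\to L^q_xL^r_z$ is bounded, then (1) gives $\|f\|_{q,r}\lesssim\delta^2\|f\|_{p,s}$. This forces
$$\Big(\frac1p-\frac1q\Big)+4\Big(\frac1s-\frac1r\Big)\ge2.$$
We obtain Theorem 2(1) and the first condition in Theorem 1.

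**The condition $q>12/5$.** Let $f$ be the kernel of $1_{k=0}\,\beta_1(\rho)\beta_2(\xi)$, with $\beta_1,\beta_2\in C_c^\infty(0,1)$. This is a Schwartz function. For suitable $\beta_1,\beta_2$, the Fourier transform in $z$ of $u=\mathcal Pf$ is
$$\beta(\rho)\,e^{i\sqrt{1-\rho}\;\omega\cdot x}\,e^{-\rho|x\times\omega|^2/4},\qquad0\ne\beta\in C_c^\infty(0,1).$$
For $|x|\ge1$, Plancherel's theorem gives $\|u(x,\cdot)\|_2\approx|x|^{-1}$ and $\||z|\,u(x,\cdot)\|_2\lesssim1$. So half of the $L^2$ mass of $u(x,\cdot)$ lies in $|z|\le C|x|$. By Hölder's inequality,
$$\int|u(x,z)|^{12/5}dz\gtrsim|x|^{-3}.$$
Thus $u\notin L^{12/5}(G)$. Since $u$ is bounded, it lies in no $L^q$ with $q\le12/5$. By symmetry $p<12/7$ is also necessary. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2(2)

By Theorem 1, $(\frac{10}7,\frac{10}7)$ is admissible. By complex interpolation and monotonicity, it suffices to show that $(1,\frac85)$ is admissible.

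For $h$ on $\mathbb R^3$ and $j\ge0$, let $c_j$ be the $L^2$ norm of $\widehat h$ on $\{2^{-j-1}<1-|\mu|\le2^{-j}\}$. Plancherel's theorem gives $c_j\lesssim\|h\|_2$. The Stein–Tomas inequality $\|\widehat h\|_{L^2(S^2)}\lesssim\|h\|_{4/3}$ gives $c_j\lesssim2^{-j/2}\|h\|_{4/3}$.

Real interpolation with parameters $(\frac12,2)$ [BL, Theorem 5.6.1] yields $\sum2^{j/2}c_j^2\lesssim\|h\|_{8/5}^2$. After rescaling, this reads
$$\int_{m\rho<1}(1-m\rho)^{-1/2}|\widehat h(\mu)|^2d\mu\lesssim m^{-3/4}\|h\|_{8/5}^2 .$$
Let $\widehat f(x,\mu)$ be the Fourier transform of $f$ in $z$. Using (3), $|\ell_k|\le1$ and Minkowski's inequality,
$$\langle\mathcal Pf,f\rangle\lesssim\sum_k\int_{m\rho<1}\frac{\rho}{\sqrt{1-m\rho}}\Big(\int|\widehat f(x,\mu)|\,dx\Big)^2d\mu\lesssim\sum_km^{-7/4}\|f\|_{1,8/5}^2 .$$
The series converges, and Cauchy–Schwarz completes the proof. ∎

## 7. Proof of Theorem 2(3)

### 7.1. A Gaussian majorant

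The Laguerre generating function is
$$\sum_j\alpha^j\ell_j(r)=(1-\alpha)^{-1}\exp\Big(-\frac{1+\alpha}{1-\alpha}\,\frac{r^2}4\Big).$$
Taking $\alpha=\frac{4-\rho}{4+\rho}$ gives
$$\Gamma_{\mu,\xi}(x,z):=e^{i\mu\cdot z+i\xi\omega\cdot x}e^{-|x\times\omega|^2}=(1-\alpha)\sum_j\alpha^j\,\Phi_{j,\mu,\xi}(x,z).\tag{10}$$
If $m\rho\le1$, all coefficients are positive and $(1-\alpha)\alpha^k\gtrsim\rho$. Positive definiteness then gives
$$\rho\,\langle f*\Phi_{k,\mu,\xi},f\rangle\lesssim\langle f*\Gamma_{\mu,\xi},f\rangle.$$

For dyadic $\kappa\le1$, let $\beta_\kappa(\sigma)=\phi(\sigma/\kappa)-\phi(2\sigma/\kappa)$. Let $S=S_{m,\kappa,t,\delta}$ be convolution with
$$K=\iint\beta_\kappa(\sigma)\,F_{t,\delta}(\sigma,\xi)\,\Gamma_{\mu,\xi}\,d\xi\,d\mu,\qquad\sigma=m\rho.$$
Inserting the majorant in (3) and decomposing as in Section 3, we get
$$\langle\mathcal Pf,f\rangle\lesssim\sum_{m,\kappa,t,\delta}|\langle Sf,f\rangle|.\tag{11}$$
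By (2) and (10), $\|S\|_{2\to2}\lesssim\sup|F_{t,\delta}|\lesssim t$.

Put $M=m/\kappa$. Given $\epsilon>0$, put $\Lambda=(2Mt)^\epsilon$. We write $A\lessapprox B$ for $A\le C_\epsilon\Lambda^CB$ with $C$ absolute. An error of operator norm $O_\epsilon((Mt)^{-100})$ is called *negligible*.

Let $\mathcal N(a,b)$ be the norm of $S:L^p_xL^s_z\to L^{p'}_xL^{s'}_z$, where $a=\frac2p-1$ and $b=\frac2s-1$.

**Proposition 6.** *We have*
$$\mathcal N(\tfrac25,\tfrac25)\lesssim\kappa^{4/5}m^{-6/5}N^{-2/5},\tag{12}$$
$$\mathcal N(0,1)\lessapprox\kappa\,m^{-3}\min(N^{1/2},\,mt^{-1/2}),\tag{13}$$
$$\mathcal N(0,\tfrac12)\lessapprox\kappa^{1/4}m^{-3/2}\min(N,m)^{3/4}.\tag{14}$$

*Deduction of Theorem 2(3).* The hypotheses read $a+4b>2$ and $6a+7b>4$. By Theorem 2(2) and monotonicity, we may assume that $(a,b)$ lies in the triangle with vertices $(\frac25,\frac25)$, $(0,1)$, $(0,\frac12)$. Since $a+4b>2$, the vertex $(0,1)$ has positive barycentric weight.

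Put $n=\min(N,m)$. As $N\le t$, we have $\min(N^{1/2},mt^{-1/2})\le n^{1/2}$. So at each vertex
$$\mathcal N(a,b)\lessapprox\kappa^{1/4}m^{-3b}n^{1-3a-b/2}.$$
At $(0,1)$ we may include a further factor $(mt^{-1/2})^c$ for any $c\in[0,1]$. Complex interpolation and $1\le n\le m$ give, for all small $c>0$,
$$\mathcal N(a,b)\lessapprox\kappa^{1/4}(mt^{-1/2})^{c}\max\big(m^{-3b},\,m^{1-3a-7b/2}\big).$$
Both exponents in the maximum are less than $-1$. For each $t$ there are $O(\log2t)$ values of $\delta$. Choosing $c$ small and then $\epsilon\ll c$ makes (11) summable. ∎

It remains to prove Proposition 6.

### 7.2. Caps

Take a smooth partition of unity $\{\eta_\theta\}$ on $S^2$, adapted to $O(\delta^{-2})$ boundedly overlapping caps $\theta$ of radius $\delta/10$. Inserting $\eta_\theta(\omega)$ in the definition of $K$ defines $K_\theta$ and $S_\theta$.

**Lemma 7.** *Let $\theta$ be centred at $e_3$, and put $D=\kappa^2m^{-3}t^{-1/2}R^{-2}$.*

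*(i) For every $j$,*
$$|K_\theta(x,z)|\lesssim_jt\Big(1+\frac{|x'|}N+\frac{|x_3|}R+\frac{|z'|}{MR}+\frac{|z_3|}{Mt}\Big)^{-j}.$$

*(ii) $\|K_\theta\|_\infty+\|K\|_\infty\lesssim D$.*

*(iii) If $I,I'\subset G$ are slabs on which $x_3$ ranges over intervals of length $h$, then $\|1_IS_\theta1_{I'}\|_{2\to2}\lesssim h/\delta$.*

*Proof.* (i) Substitute $\mu=M^{-1}(\delta v',v_3)$, so that $|v'|\lesssim1$ and $v_3\approx1$ on the support. With all derivatives in $v$,
$$\sigma=\kappa v_3+O(\delta^2),\qquad\omega=e_3+O(\delta).$$
Consider the factors of the integrand other than $e^{i\mu\cdot z}$. On them, each $v'$-derivative costs $O(t\delta^2+\delta|x|)=O(N(1+|x|/R))$, and each $v_3$-derivative costs $O(t(1+|x|/R))$. Integration by parts in $v$ gives the stated decay in $z$, at the price of powers of $1+|x|/R$.

Each $\xi$-derivative of the resulting amplitude costs $O(R)$. Integration by parts against $e^{i\xi\omega\cdot x}$ therefore gives arbitrary decay in $|\omega\cdot x|/R$. The Gaussian gives arbitrary decay in $|x\times\omega|$. Finally,
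$$\frac{|x'|}N+\frac{|x|}R\lesssim|x\times\omega|+\frac{|\omega\cdot x|}R\qquad(\omega\in\theta).$$
This proves (i).

(ii) We have $K(x,z)=m^{-3}J_{F_{t,\delta},A}(x,z/m)$ with $A=\sigma_+^2\beta_\kappa(\sigma)e^{-Y^2}$. Since $\int|\widehat A|\,d\nu\lesssim\kappa^2e^{-Y^2}$, formula (5) with $\eta_\theta$ inserted gives
$$|K_\theta|\lesssim\kappa^2m^{-3}\int_\theta e^{-|x\times\omega|^2}\sup_Z|\widetilde F_{t,\delta}(Z,\omega\cdot x)|\,d\omega .$$
By (7), the integral is $O(t^{-1/2}R^{-2})$ if $|x|\ge R/8$. Otherwise it is $O(\delta^3N^{-3})$, which is no larger. This bounds $K_\theta$.

For $K$ there are three cases.

* If $\delta\ge\frac12$, there are only $O(1)$ caps.
* If $\kappa\ge\frac12$, then $A$ satisfies the hypothesis of Lemma 4 with parameter $1$, and we argue as for (8).
* Otherwise $\sigma+\xi^2\le\frac34$ on the support, so $|K|\lesssim M^{-3}t^{-3}\le D$.

(iii) We have $\int|F_{t,\delta}(\sigma,\xi)|\,d\xi\lesssim\delta^{-1}$. For $N=1$ this is trivial, and for $N>1$ it follows by taking $\xi^2$ as the variable.

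After the Fourier transform in $z$, the operator $S_\theta$ thus has, for each $\mu$, an integral kernel bounded by $C\delta^{-1}e^{-|(x-y)\times\omega|^2}$. Since $\omega_3\ge\frac12$, this Gaussian has integral $O(h)$ over a slab. Schur's test and Plancherel's theorem conclude. ∎

Interpolating (ii) with $\|S\|_{2\to2}\lesssim t$ proves (12).

By (i) and Young's inequality, convolution with the restriction of $|K_\theta|$ to the complement of the box
$$|x'|\le\Lambda N,\quad|x_3|\le\Lambda R,\quad|z'|\le\Lambda MR,\quad|z_3|\le\Lambda Mt\tag{15}$$
is negligible, even after summing over the caps.

### 7.3. Proof of (13)

Put $V=3\Lambda^2MR^2$. The box (15) and all its rotations lie in
$$\Omega=\{|x|\le2\Lambda R,\ |x\times z|\le V\}.$$
We claim that, for $f,g\ge0$,
$$\langle f*1_\Omega,g\rangle\lessapprox\min(R^3,V)\,\|f\|_{2,1}\|g\|_{2,1}.\tag{16}$$
This gives $\mathcal N(0,1)\lessapprox D\min(R^3,MR^2)=\kappa^2m^{-3}\min(N^{1/2},Mt^{-1/2})$, which implies (13).

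The bound $R^3$ in (16) is Young's inequality. For the bound $V$, the part $|x|\le1$ of $\Omega$ contributes $O(1)$. It suffices to treat each of the $O(\log(2\Lambda R))$ remaining dyadic shells $r<|x|\le2r$.

Apply, in the variable $x-y$, the identity
$$\int_{\mathbb R^3}h(v)\,dv=C\int_{S^2}\int_{\mathbf n^\perp}h(v)\,|v|\,dv\,d\mathbf n .$$
By rotation we may take $\mathbf n=e_3$, so that $x_3=y_3$. The constraint defining $\Omega$ then implies
$$|z_3-w_3+\tfrac12(x_1y_2-x_2y_1)|\le U:=V/r .$$
Fix $x_3$ and localize $x',y'$ to squares of side $r$. Each square interacts with $O(1)$ others. Use
$$1_{|u|\le U}\lesssim U\int e^{-U^2\nu^2/4}e^{i\nu u}d\nu .$$
By Plancherel's theorem and the trivial bound, the kernel $e^{i\nu(x_1y_2-x_2y_1)/2}$ has $L^2$ operator norm $\lesssim\min(r^2,|\nu|^{-1})$ between two such squares. The integrations in $w$ and $z$ produce functions bounded by $\|f(y,\cdot)\|_1$ and $\|g(x,\cdot)\|_1$.

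Sum over the squares and integrate in $x_3$ by Cauchy–Schwarz. The shell contributes a norm
$$\lesssim rU\int e^{-U^2\nu^2/4}\min(r^2,|\nu|^{-1})\,d\nu\lesssim V\log(2+r^3).$$
This proves (16). ∎

### 7.4. Proof of (14)

We use two published theorems.

* **Decoupling [BD].** Cover the $O(\gamma^2)$-neighbourhood of $S^2$ by boundedly overlapping pieces of angular size $\gamma$. If the $\widehat{h_j}$ are supported in the respective pieces, then $\|\sum h_j\|_4\lesssim_\epsilon\gamma^{-\epsilon}(\sum\|h_j\|_4^2)^{1/2}$.
* **Wolff's estimate [W].** The Kakeya maximal operator for unit tubes of width $\gamma$ maps $L^{5/2}(\mathbb R^3)$ to $L^{5/2}(S^2)$ with norm $O_\epsilon(\gamma^{-1/5-\epsilon})$.

**Lemma 8.** *Let $0<\gamma\le1$, and let $\nu$ be a finite positive measure on $\{(v,\zeta)\in\mathbb R^2\times\mathbb R^2:|v|\le1\}$. Let $Q$ range over the squares of the $\gamma$-grid in $\mathbb R^2$, and $u$ over $\gamma\mathbb Z\cap[-2,2]$. Then*
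$$\sum_{u,Q}\nu\{\zeta+uv\in Q\}^{3/2}\lesssim_\epsilon\gamma^{-5/4-\epsilon}\sum_Q\nu\{v\in Q\}^{3/2}.$$

*Proof.* Interpolating Wolff's estimate with $L^\infty$ gives the $L^3$ norm $O(\gamma^{-1/6-\epsilon})$. By duality,
$$\Big\|\sum_Qc_Q1_{T_Q}\Big\|_{3/2}^{3/2}\lesssim_\epsilon\gamma^{7/4-\epsilon}\sum_Qc_Q^{3/2}$$
whenever $c_Q\ge0$ and $T_Q$ is a tube of length $O(1)$, width $O(\gamma)$ and direction $(v,1)$, with $v\in Q$ and $|v|\le1$. By Minkowski's inequality, each $1_{T_Q}$ may be replaced by an average over such tubes.

Take $T_{v,\zeta}=\{(y,u):|u|\le3,\ |y-\zeta-uv|\le3\gamma\}$ and $h=\int1_{T_{v,\zeta}}\,d\nu$. Then
$$\|h\|_{3/2}^{3/2}\lesssim_\epsilon\gamma^{7/4-\epsilon}\sum_Q\nu\{v\in Q\}^{3/2}.$$
On the cube $Q\times[u,u+\gamma)$ we have $h\ge\nu\{\zeta+uv\in Q\}$. These cubes are disjoint and have volume $\gamma^3$. ∎

**Step 1: reduction to one cap.** We show that
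$$\mathcal N(0,\tfrac12)\lessapprox\max_\theta\|S_\theta\|_{L^2_xL^{4/3}_z\to L^2_xL^4_z}$$
up to a negligible error. If $\Lambda\delta^2\ge1/100$, there are $O(\Lambda)$ caps and this is trivial.

Otherwise let $P_\theta$ be the Fourier multiplier in $z$ with symbol
$$\eta_\theta^*(\omega)\,\phi\big((\sigma-1)/(5\Lambda\delta^2)\big),$$
where $\eta^*_\theta$ is a real bump function on the doubled cap, equal to $1$ on $\theta$. After dilation by $m$, this symbol is a bump function on a $\delta\times\delta\times\Lambda\delta^2$ box. So the $P_\theta$ are uniformly bounded on $L^4(\mathbb R^3)$.

Apply decoupling at scale $\Lambda^{1/2}\delta$, with $O(\Lambda)$ caps in each piece. This gives $\|\sum P_\theta h_\theta\|_4\lessapprox(\sum\|h_\theta\|_4^2)^{1/2}$. Dualizing and integrating in $x$,
$$\sum_\theta\|P_\theta f\|_{2,4/3}^2\lessapprox\|f\|_{2,4/3}^2 .$$

If $\omega\in\theta$, $|\xi|\le2\delta$ and the symbol of $P_\theta$ is not $1$, then $|\sigma+\xi^2-1|\ge\Lambda/t$. So $S_\theta-P_\theta S_\theta P_\theta$ has $L^2$ norm $O_j(t\Lambda^{-j})$ for every $j$. Its frequencies satisfy $|\mu|\le2$, so it is negligible by Bernstein's inequality in $z$. Cauchy–Schwarz in $\theta$ completes the reduction.

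**Step 2: localization.** Let $\theta$ be centred at $e_3$, and put
$$W=5\Lambda N,\qquad H=5\Lambda R,\qquad\gamma=\min(1,M/N).$$
Tile $x$-space by boxes of sides $2\Lambda N,2\Lambda N,2\Lambda R$. By (15), only adjacent boxes interact, up to a negligible error. The outer norm is $L^2$, so Cauchy–Schwarz and left translation reduce us to $f,g$ supported in $|x'|\le W$, $|x_3|\le H$. Normalize $\|f\|_{2,4/3}=\|g\|_{2,4/3}=1$.

By Lemma 7(ii), (iii) and interpolation, $S_\theta$ maps $L^{4/3}$ to $L^4$ between slabs of thickness $O(\gamma H)$ with norm $\lesssim(\gamma HD/\delta)^{1/2}$. We claim that
$$|\langle S_\theta f,g\rangle|\lessapprox(\gamma HD/\delta)^{1/2}\;\gamma^{1/4}(HW^2)^{1/2}.\tag{17}$$
If $\gamma=1$, this follows at once from Hölder's inequality in $x$.

**Step 3: the case $\gamma<1$.** For $u\in\gamma\mathbb Z\cap[-2,2]$, let $I_u$ be the slab $|x_3/H-u|\le\gamma/2$. Define
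$$v=\frac{(x_2,-x_1)}{2W},\qquad\zeta=\frac{z'}{WH},\qquad\pi_u(x,z)=\zeta+uv .$$
The group law enters through the identity $(x\times y)'=y_3(x_2,-x_1)-x_3(y_2,-y_1)$. For points $(x,z)\in I_u$ and $(y,w)\in I_{u'}$ of the supports, it gives
$$\frac{(z-w+\frac12x\times y)'}{WH}=\pi_{u'}(x,z)-\pi_u(y,w)+O(\gamma).$$
Let $f_{u,u',Q}$ be the restriction of $f$ to $I_u\cap\pi_{u'}^{-1}(Q)$, and similarly for $g$. Since $\Lambda MR\le\gamma WH$, (15) shows that only squares at distance $O(\gamma)$ interact, up to a negligible error. Thus
$$|\langle S_\theta f,g\rangle|\lesssim(\gamma HD/\delta)^{1/2}\sum_{u,u'}\ \sum_{\operatorname{dist}(Q,Q')\lesssim\gamma}\|f_{u',u,Q'}\|_{4/3}\,\|g_{u,u',Q}\|_{4/3}+\text{negligible}.\tag{18}$$

Fix $u$, and let $\nu$ be the push-forward of $|f|^{4/3}1_{I_u}\,dx\,dz$ under $(x,z)\mapsto(v,\zeta)$. Then
$$\|f_{u,u',Q}\|_{4/3}^2=\nu\{\zeta+u'v\in Q\}^{3/2}.$$
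The set $E_Q$ of those $x$ in the slab with $v\in Q$ has volume $O(\gamma^3HW^2)$. By Hölder's inequality,
$$\nu\{v\in Q\}^{3/2}\lesssim(\gamma^3HW^2)^{1/2}\int_{E_Q}\|f(x,\cdot)\|_{4/3}^2\,dx .$$
Apply Lemma 8 and sum over $u$. Since $\gamma^{-1}\le t$, we get
$$\sum_{u,u',Q}\|f_{u,u',Q}\|_{4/3}^2\lessapprox\gamma^{1/4}(HW^2)^{1/2}.$$
The same holds for $g$. Cauchy–Schwarz in (18) proves (17).

**Conclusion.** The right side of (17) is
$$\lessapprox\gamma^{3/4}RN(D/\delta)^{1/2}=\kappa\,m^{-3/2}\min(N,M)^{3/4}\le\kappa^{1/4}m^{-3/2}\min(N,m)^{3/4}.$$
This proves (14), and with it Proposition 6 and Theorem 2. ∎

**Remark.** The condition $\frac{12}p+\frac{14}s>17$ was used only to sum over $k$. Each individual term of (3) therefore maps $L^p_xL^s_z$ to $L^{p'}_xL^{s'}_z$ whenever $1\le p,s\le2$ and $\frac1p+\frac4s>\frac72$. This includes $p=2$, $s<4/3$.
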